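# Real Slater Determinants on Surfaces via Lagrangian Subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every continuous real antisymmetric function of $N$ points in the plane is a sum of at most $\sqrt{2N}$ generalized Slater determinants with continuous real orbitals, and $O(\sqrt N)$ of them suffice on any closed orientable surface. At least $(\frac12+o(1))(\log_2N)^2$ are necessary, and in the plane a single one is enough exactly when $N\le 3$.

## 1 Introduction

This note is about the number of determinants needed to write a real fermionic wave function in two dimensions. An example shows what is being asked. If $\psi(z_1,z_2)=-\psi(z_2,z_1)$ is a continuous real function of two points of the plane, then
$$
\psi(z_1,z_2)=\det\begin{pmatrix}1&\tfrac12\psi(z_2,z_1)\\ 1&\tfrac12\psi(z_1,z_2)\end{pmatrix}.
$$
The matrix is real and continuous, and exchanging the two points exchanges its rows. For $N$ points, the determinant of a matrix with these properties is called a *generalized Slater determinant* (Def. 2.1). Sums of such determinants form the ansatz of FermiNet [PSMF] and of related neural wave functions.

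The example has an analogue for three points, but not for four. In fact, *no bounded number of real determinants represents all continuous antisymmetric functions in the plane, while $\sqrt{2N}$ of them always do* (Theorem 2.9). More precisely, let $K_N(\mathbb C)$ be the least number of determinants which is always enough. Then
$$
\lambda(N)+1\ \le\ K_N(\mathbb C)\ \le\ \kappa(N). \tag{1}
$$
Here $\kappa(N)$ is the least positive integer $k$ with $k(k+3)/2\ge N$, and $\lambda(N)$ is the largest number of terms of the sequence
$$
4,4,\ 8,8,8,\ 16,16,16,16,\ \ldots\qquad(2^s\text{ repeated }s\text{ times},\ s\ge2) \tag{2}
$$
whose sum does not exceed $N$. The lower bound holds for uniform approximation as well.

The square root comes from linear algebra. The Vandermonde matrix attaches to each configuration of distinct points a unitary matrix, and hence a Lagrangian subspace of $\mathbb C^N$. Real orbitals are obtained by multiplying this matrix by a phase $e^{i\theta}$ and taking real parts. They may degenerate for some values of $\theta$, but a $k$-fold degeneration at one value has codimension *quadratic* in $k$ (Lemma 2.4). So, among about $\sqrt{2N}$ phases close to each other, one is always good.

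Pfau, Spencer, Matthews and Foulkes [PSMF] and Hutter [Hu] showed that one determinant is enough if discontinuous orbitals are allowed. Hutter obtained continuous orbitals for particles on a line and left the question open in dimension greater than one. Theorem 2.9 answers it in the plane, for every $N$. The upper bounds for continuous real orbitals known to us are linear in $N$ (Ye et al. [YL]; see also Chen and Lu [CL]). Polynomial orbitals of bounded degree are studied in [HLL]. It matters that the orbitals are real: with complex orbitals, the Vandermonde determinant gives a bound independent of $N$ in the plane (see [Fu]). We do not close the gap between the two sides of (1), and our upper bounds are confined to dimension two.

Several ideas used below are classical. The quadratic codimension is that of the strata of the Maslov cycle [Ar] and of Miller's filtration of Stiefel manifolds [Mi]. Charts defined by the absence of a given eigenvalue go back to Singhof [Si]. The lower bound rests on Fuks' computation of the cohomology of the braid groups [Fk], which was applied to interpolation in the plane by Cohen and Handel [CH] and, through cup products, to root finding by Smale [Sm].

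## 2 Equivariant Frames

Let $M$ be a smooth manifold and $N\ge2$. The symmetric group $S_N$ acts on $M^N$ by $(\sigma x)_i=x_{\sigma^{-1}(i)}$, and $P_\sigma$ is the permutation matrix acting in the same way on column vectors. Let $F_N(M)\subset M^N$ be the set of $N$-tuples of distinct points. A function $\psi$ is *antisymmetric* if $\psi(\sigma x)=\operatorname{sgn}(\sigma)\psi(x)$; it then vanishes outside $F_N(M)$. A matrix-valued function $\Phi$ with $N$ rows is *equivariant* if $\Phi(\sigma x)=P_\sigma\Phi(x)$.

**2.1 Definition.** *A* generalized Slater determinant *is the determinant of a continuous equivariant real $N\times N$ matrix on $M^N$. We denote by $K_N(M)$ the least $K$ such that every continuous real antisymmetric function on $M^N$ is a sum of $K$ generalized Slater determinants.*

Equivariance says that $\Phi_{ij}(x)=\varphi_j(x_i;x_1,\ldots,\widehat{x_i},\ldots,x_N)$, where the *orbitals* $\varphi_j$ are symmetric in the last $N-1$ arguments. This is the usual form of the definition.

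**2.2 Definition.** *A* frame *on an invariant subset $\Omega\subset F_N(M)$ is a continuous equivariant real $N\times(N-1)$ matrix on $\Omega$ which has rank $N-1$ at every point.*

A frame lacks one column. That column is supplied by the function to be represented.

**2.3 Proposition.** *If $F_N(M)$ is covered by $k$ invariant open sets, each carrying a frame, then $K_N(M)\le k$.*

**Proof.** Let $E_l$ be a frame on the $l$-th set $\Omega_l$. The Gram–Schmidt process commutes with left multiplication by $P_\sigma$, so we may assume that $E_l$ has orthonormal columns. Let $n_l$ be the unit vector such that $(E_l\mid n_l)\in SO(N)$. Then
$$
n_l(\sigma x)=\operatorname{sgn}(\sigma)P_\sigma n_l(x).
$$
Choose an invariant partition of unity $(\rho_l)$ on $F_N(M)$ subordinate to the cover. Given a continuous real antisymmetric function $\psi$, put $c_l=\rho_l\psi$ on $F_N(M)$ and $c_l=0$ elsewhere. Since $|c_l|\le|\psi|$, each $c_l$ is continuous on $M^N$. It is antisymmetric, and $\sum_l c_l=\psi$. Define
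$$
\Phi_l=|c_l|^{1/N}\,\bigl(E_l\mid \operatorname{sgn}(c_l)\,n_l\bigr)\quad\text{where }c_l\neq0,\qquad \Phi_l=0\quad\text{elsewhere}.
$$
This matrix is equivariant, because the two factors $\operatorname{sgn}(\sigma)$ in the last column cancel. It is continuous, because its entries are bounded by $|c_l|^{1/N}$. Finally, $\det\Phi_l=c_l$. ∎

Frames will be found as real parts of complex matrices. Let $\mathcal S$ be the manifold of complex $N\times(N-1)$ matrices with orthonormal columns. Its real dimension is $N^2-1$. For $W\in\mathcal S$ and $\theta\in\mathbb R$, put
$$
\mathcal N_\theta(W)=\ker\operatorname{Re}(e^{i\theta}W)=\{v\in\mathbb R^{N-1}: Wv\in ie^{-i\theta}\mathbb R^N\}.
$$

**2.4 Lemma.**

(a) *If $\theta-\theta'\notin\pi\mathbb Z$, then $\mathcal N_\theta(W)$ and $\mathcal N_{\theta'}(W)$ are orthogonal.*

(b) *The set $\mathcal Z_k=\{W\in\mathcal S:\dim\mathcal N_0(W)\ge k\}$ is either empty or the image, under a smooth map, of a compact manifold of dimension $N^2-1-k(k+3)/2$.*

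**Proof.** (a) Let $Wv=ie^{-i\theta}a$ and $Wv'=ie^{-i\theta'}a'$, with $v,v',a,a'$ real. Since $W$ preserves Hermitian products,
$$
v\cdot v'=e^{i(\theta'-\theta)}\,a\cdot a'.
$$
Both scalar products are real and the exponential is not. Hence both vanish.

(b) The set is empty for $k>N-1$. Otherwise it is the projection of the manifold of pairs $(L,W)$, where $L\subset\mathbb R^{N-1}$ is a subspace of dimension $k$ and $WL\subset i\mathbb R^N$. To give such a pair, one chooses successively:

- the subspace $L$;
- a real isometric embedding $L\to i\mathbb R^N$;
- a complex isometric embedding of $L^\perp\otimes\mathbb C\cong\mathbb C^{N-1-k}$ into the Hermitian orthogonal complement of the image, which is isomorphic to $\mathbb C^{N-k}$.

The pairs therefore form an iterated fibre bundle with compact fibres, of dimension
$$
k(N-1-k)+\Bigl(Nk-\frac{k(k+1)}2\Bigr)+\bigl((N-k)^2-1\bigr)=N^2-1-\frac{k(k+3)}2 .\qquad∎
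$$

**2.5 Theorem.** *Let $V$ be a smooth equivariant complex $N\times N$ matrix, invertible on an invariant open set $\Omega\subset F_N(M)$. Let $Y\subset\Omega$ be an invariant subset which is a finite union of smooth submanifolds of dimension at most $e$. If $k(k+3)/2>e$, then $Y$ is covered by $k$ invariant relatively open sets, each carrying a frame.*

**Proof.** The matrix $V^*V$ is invariant, so $U=V(V^*V)^{-1/2}$ is smooth, unitary and equivariant. By Lemma 2.4(b), the set
$$
\{U(y)^{-1}W:\ y\in Y,\ W\in\mathcal Z_k\}\subset\mathcal S
$$
is a finite union of smooth images of manifolds of dimension less than $\dim\mathcal S$. It therefore has measure zero. Choose $G\in\mathcal S$ outside it and put $W(y)=U(y)G$. Then $W$ is equivariant, the spaces $\mathcal N_\theta(W(y))$ depend only on the orbit of $y$, and
$$
\dim\mathcal N_0(W(y))\le k-1\qquad\text{for all }y\in Y. \tag{3}
$$

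Call $\delta\in(0,\pi)$ *admissible at $y$* if $\mathcal N_\theta(W(y))\ne0$ for at most $k-1$ values $\theta\in[0,\delta]$. We claim that each $y\in Y$ has a neighbourhood on which one and the same $\delta$ is admissible.

If not, there are points $y_\nu\to y$ and, for each $\nu$, distinct numbers $\theta_{\nu,1},\ldots,\theta_{\nu,k}\in[0,1/\nu]$ with unit vectors $v_{\nu,l}\in\mathcal N_{\theta_{\nu,l}}(W(y_\nu))$. By Lemma 2.4(a), these $k$ vectors are orthonormal. Along a subsequence they converge to $k$ orthonormal vectors of $\mathcal N_0(W(y))$. This contradicts (3) and proves the claim.

Any positive number smaller than an admissible one is admissible. A partition of unity on $Y/S_N$ thus gives a continuous invariant function $\delta:Y\to(0,\pi)$ with $\delta(y)$ admissible at $y$. Put
$$
E_l(y)=\operatorname{Re}\bigl(e^{il\delta(y)/k}\,W(y)\bigr),\qquad l=1,\ldots,k.
$$
These matrices are continuous and equivariant. The $k$ angles are distinct and lie in $[0,\delta(y)]$, so at every $y$ at least one $E_l(y)$ has rank $N-1$. The sets $\{y:\operatorname{rank}E_l(y)=N-1\}$ form the required cover. ∎

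**2.6** Let $B_N=F_N(\mathbb C)/S_N$ and let $\xi=F_N(\mathbb C)\times_{S_N}\mathbb R^N$, a real vector bundle on $B_N$. Its sections are the equivariant column vectors, and the sections of $\bigwedge^N\xi$ are the antisymmetric functions. We shall use two known results.

**(A)** *The space $F_N(\mathbb C)$ retracts, by an $S_N$-equivariant deformation, onto an invariant finite geometric simplicial complex $Y_N\subset F_N(\mathbb C)$ of dimension $N-1$* ([BZ], Section 3; the construction goes back to Fox–Neuwirth and Salvetti).

**(B)** *The ring $H^*(B_N;\mathbb F_2)$ is generated by the Stiefel–Whitney classes of $\xi$. It has a presentation with generators $a_{i,j}$ $(i\ge0,\ j\ge1)$, of degree $2^i(2^j-1)$, and relations*
$$
a_{i,j}^2=0,\qquad a_{i_1,j_1}\cdots a_{i_r,j_r}=0\quad\text{whenever}\quad 2^{i_1+j_1}+\cdots+2^{i_r+j_r}>N
$$
(Fuks [Fk]; see also [Va], Chapter I).

Call $2^{i+j}$ the *weight* of $a_{i,j}$. By (B), the products of distinct generators of total weight at most $N$ form a basis. The only generator of degree one is $a_{0,1}$, so $a_{0,1}=w_1(\xi)$. It has weight $2$, and the weights of the other generators form the sequence (2).

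**2.7 Corollary.** *One has $K_N(\mathbb C)\le\kappa(N)\le\sqrt{2N}$ and $K_3(\mathbb C)=1$. If $\Sigma$ is a closed connected orientable surface of genus $g$, then $K_N(\Sigma)\le4(g+1)\sqrt N$.*

**Proof.** Apply Theorem 2.5 to the Vandermonde matrix $V=(z_i^{\,j-1})$, with $Y=Y_N$, $e=N-1$ and $k=\kappa(N)$. Pull the cover and its frames back to $F_N(\mathbb C)$ by the retraction in (A), and apply Proposition 2.3. The integer $k=\lfloor\sqrt{2N}\rfloor$ satisfies $k^2+2k\ge2N$, whence $\kappa(N)\le\sqrt{2N}$.

For $N=3$, the space $B_3$ has the homotopy type of a two-dimensional complex. On such a complex, the only obstruction to finding two independent sections of a bundle of rank three is $w_2$ ([MS], §12). By (B), $H^2(B_3;\mathbb F_2)=0$. Hence $F_3(\mathbb C)$ carries a frame, and $K_3(\mathbb C)=1$.

Now give $\Sigma$ a complex structure, fix a point $o\in\Sigma$, and put $\Sigma'=\Sigma\setminus\{o\}$ and $k=\lfloor2\sqrt N\rfloor$. Then $k(k+3)/2>2N$.

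The line bundles of degree $g-1$ having a nonzero section form a proper closed subvariety $\Theta$ of $\operatorname{Pic}^{g-1}(\Sigma)$, which is empty if $g=0$. Since $\operatorname{Pic}^{g-1}(\Sigma)$ has dimension $g$, there are $g+1$ translates of $\Theta$ with no common point. So there are line bundles $L_0,\ldots,L_g$ of degree $N+g-1$ such that, for every divisor $D$ of degree $N$, at least one $H^0(L_r(-D))$ vanishes. We discard any $L_r$ for which this never happens. By Riemann–Roch, each of the others has $h^0(L_r)=N$.

Each $L_r$ is smoothly trivial on $\Sigma'$. In a trivialization, a basis of $H^0(L_r)$ becomes a list of smooth functions $f_1,\ldots,f_N$. The equivariant matrix $(f_j(x_i))$ is invertible exactly at those $x\in F_N(\Sigma')$ for which $H^0(L_r(-x_1-\cdots-x_N))=0$. These open sets cover $F_N(\Sigma')$. Applying Theorem 2.5 to each of them, with $e=2N$, we cover $F_N(\Sigma')$ by at most $(g+1)k$ invariant open sets with frames. The same bound holds for $F_{N-1}(\Sigma')$, with the empty frame if $N=2$.

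It remains to cover the configurations which contain $o$. Fix a metric on $\Sigma$. These configurations lie in the invariant open set where exactly one of the $N$ points is nearest to $o$. On this set the other points form a configuration of $N-1$ points of $\Sigma'$. A frame for the latter extends to a frame for all $N$ points: insert a zero row for the nearest point, and append the column which equals $1$ in that row and $0$ elsewhere. This uses at most $(g+1)k$ further open sets. Proposition 2.3 gives $K_N(\Sigma)\le2(g+1)k$. ∎

The lower bound has a strong form: too few determinants approximate a suitable function no better than the zero function does.

**2.8 Proposition.** *Let $\dim M\ge2$. There are a compact invariant set $Z\subset F_N(M)$ and a continuous antisymmetric function $\psi:M^N\to[-1,1]$, with $|\psi|=1$ on $Z$, such that every sum of at most $\lambda(N)$ generalized Slater determinants vanishes at some point of $Z$.*

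**Proof.** Put $\lambda=\lambda(N)$. By 2.6 there are $\lambda$ distinct generators $u_1,\ldots,u_\lambda$, all different from $w_1(\xi)$, of total weight at most $N$. Their product $u$ is a basis monomial not divisible by $a_{0,1}$, with $u=1$ if $\lambda=0$. Thus $u$ does not lie in the ideal generated by $w_1(\xi)$.

Let $A_N$ be the alternating group. The double cover $\pi:F_N(\mathbb C)/A_N\to B_N$ has characteristic class $w_1(\xi)$. By the Gysin sequence, the kernel of $\pi^*$ is the ideal generated by this class. Therefore
$$
\pi^*u\ne0,\qquad\pi^*w_1(\xi)=0 .
$$
By (A), the source of $\pi$ deformation retracts onto the compact polyhedron $Y_N/A_N$, of dimension $N-1$. The target is a manifold of dimension $2N>2(N-1)$. By general position, the restriction of $\pi$ to $Y_N/A_N$ is homotopic to an embedding. Let $Z_0\subset B_N$ be the image of this embedding, and let $Z\subset F_N(\mathbb C)$ be the preimage of $Z_0$. Then $u|_{Z_0}\ne0$, whereas $\bigwedge^N\xi$ is trivial on $Z_0$. So there is a continuous antisymmetric function $Z\to\{\pm1\}$.

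Embed $\mathbb C$ in $M$, so that $Z$ becomes a compact subset of $F_N(M)$. By Tietze's theorem, the function just found extends to a continuous map $M^N\to[-1,1]$. Its signed average over $S_N$ is the required $\psi$.

Suppose that $\det\Phi_1+\cdots+\det\Phi_\lambda$ has no zero on $Z$. Then the open sets $O_l=\{\det\Phi_l\ne0\}/S_N$ cover $Z_0$. The columns of $\Phi_l$ trivialize $\xi$ on $O_l\cap Z_0$. By (B), the class $u_l$ is a polynomial without constant term in the Stiefel–Whitney classes of positive degree, so it vanishes on $O_l\cap Z_0$. Hence $u_l|_{Z_0}$ lifts to $H^*(Z_0,O_l\cap Z_0;\mathbb F_2)$. The product of these lifts belongs to $H^*(Z_0,Z_0;\mathbb F_2)=0$. This gives $u|_{Z_0}=0$, a contradiction. ∎

The terms of (2) with $s\le S$ are $S(S+1)/2-1$ in number, and their sum is $(S-1)2^{S+1}$. Hence $\lambda(N)=(\frac12+o(1))(\log_2N)^2$. Moreover,
$$
\lambda(4)=\lambda(5)=1,\quad\lambda(8)=\lambda(9)=2,\qquad \kappa(2)=1,\quad\kappa(4)=\kappa(5)=2,\quad\kappa(8)=\kappa(9)=3 .
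$$
Together with Corollary 2.7 and Proposition 2.8, this proves the main result.

**2.9 Theorem.** *For every $N\ge2$,*
$$
\bigl(\tfrac12+o(1)\bigr)(\log_2N)^2=\lambda(N)+1\ \le\ K_N(\mathbb C)\ \le\ \kappa(N)\le\sqrt{2N}.
$$
*In particular, $K_N(\mathbb C)=1$ if and only if $N\le3$, and*
$$
K_4(\mathbb C)=K_5(\mathbb C)=2,\qquad K_8(\mathbb C)=K_9(\mathbb C)=3.
$$
*For a closed connected orientable surface $\Sigma$ of genus $g$,*
$$
\lambda(N)+1\le K_N(\Sigma)\le4(g+1)\sqrt N.
$$
*All these statements remain true if exact representation is replaced by uniform approximation on compact sets.* ∎

The case $g=1$ is that of periodic boundary conditions. The function in Proposition 2.8 was not explicit, but a familiar one is almost as hard to represent exactly.

**2.10 Example.** Let $m$ be an odd positive integer and consider the Laughlin wave function
$$
\Psi=\prod_{i<j}(z_i-z_j)^m\,\exp\Bigl(-\tfrac14\sum_i|z_i|^2\Bigr).
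$$
Put $\lambda=\lambda(N-2)$, and choose distinct generators $u_1,\ldots,u_\lambda$, different from $w_1(\xi)$, of total weight at most $N-2$. Then $w_1(\xi)\,u_1\cdots u_\lambda\ne0$ by (B).

Suppose that $\operatorname{Re}\Psi$ were a sum of $\lambda$ generalized Slater determinants. Since $\Psi$ has no zero on $F_N(\mathbb C)$, the space $B_N$ would be covered by $\lambda$ open sets on which $\xi$ is trivial, together with the set $\{\operatorname{Im}\Psi\ne0\}/S_N$, on which $w_1(\xi)$ vanishes. As in the proof of Proposition 2.8, the product above would then be zero. So $\operatorname{Re}\Psi$ needs at least $\lambda(N-2)+1$ real determinants: at least two for six particles, three for ten, and four for eighteen.
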